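# Strongly Monotone Drawings of Triangulations on a Quasi-Polynomial Grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight-line drawing of a graph is strongly monotone if any two vertices $v,w$ are joined by a path that is monotone in the direction from $v$ to $w$. Circle packings give such drawings for all 3-connected planar graphs, but they may use exponential area. For some trees, exponential area is unavoidable.

We prove that every $n$-vertex maximal planar graph has a planar strongly monotone drawing on a grid of size $n^{O(\log n)}\times n^{O(\log n)}$. So $O(\log^2 n)$ bits per coordinate suffice. The proof decomposes the graph into chains of blocks, in $O(\log n)$ levels, and draws each level with a polynomial loss of scale.

## 1 Introduction

A path in a straight-line drawing is *monotone in direction* $d$ if each of its edges, directed along the path, has a positive inner product with $d$. The drawing is *monotone* if any two vertices $v,w$ are joined by a path that is monotone in some direction. It is *strongly monotone* if this direction can always be taken to be $w-v$.

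Both notions are due to Angelini et al. [1]. In a monotone drawing, a reader looking for a route must first discover a suitable direction. In a strongly monotone drawing, the two end vertices already show it.

**Related works:** The size of monotone drawings is well studied. He and He [8] drew every tree on a $12n\times 12n$ grid and showed that this order of magnitude is optimal. Oikonomou and Symvonis [13] improved the constant. An $O(n)\times O(n)$ grid suffices for 3-connected planar graphs [7], and an $O(n)\times O(n^2)$ grid for connected planar graphs [9].

Much less is known for strongly monotone drawings. Kindermann et al. [11] proved that every tree has one, and that some connected planar graphs have no planar one. Nöllenburg et al. [12] proved that some trees need exponential area. Felsner et al. [4] obtained planar strongly monotone drawings of all 3-connected planar graphs from primal-dual circle packings, and asked which graphs can be drawn on a polynomial grid. The radii in these packings can differ exponentially, already for nested triangles.

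Da Lozzo et al. [3] gave $O(n)\times O(n)$ drawings of Halin graphs that satisfy the stronger condition of angle-monotonicity. They also showed that the approach to triangulations through $\alpha$-Schnyder drawings requires exponential area. To our knowledge, no subexponential bound was known for strongly monotone drawings of triangulations.

**Our results:** A *triangulated disk* is a simple plane graph whose outer face is bounded by a cycle and whose inner faces are bounded by 3-cycles. Every maximal plane graph is a triangulated disk.

**Theorem 1.** *Every triangulated disk with $n$ vertices has a planar strongly monotone drawing, with the given embedding, on a grid of size $n^{O(\log n)}\times n^{O(\log n)}$.*

Several ingredients have predecessors. Chains of blocks are a standard tool for planar graphs [6], and they are drawn nearly flat in the greedy drawings of [2]. Placing subdrawings in tiny regions is used in [4, 11]. Nested cycles are drawn along three rays in [3]. Our Lemma 2 is a relative of canonical orderings [5, 10].

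Section 2 contains definitions and basic lemmas. Section 3 constructs a decomposition of logarithmic depth, and Section 4 turns it into a drawing. Section 5 states what remains open.

## 2 Preliminaries

The *disk* of a cycle is the subgraph on and inside the cycle. A *triangle* is the disk of a 3-cycle, whose three vertices are its *corners*. We use two standard facts about triangulated disks.

**Property 1.** *The neighbors of a connected set $K$ of inner vertices contain a cycle enclosing $K$. So $K$ has at least three neighbors. If it has exactly three, then $K$ is the set of inner vertices of a triangle.*

**Property 2.** *A straight-line drawing is planar if the outer cycle is a simple polygon and every inner face is a nondegenerate triangle with its given orientation.*

Property 2 holds because the number of faces covering a generic point is the winding number of the outer cycle around that point.

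**Definition 1.** A *lens* is an edge or a triangulated disk, together with two distinct outer vertices $t,s$, its *tips*. Its *sides* $L,R$ are the two outer paths from $t$ to $s$. We write $L[p,q]$ for a subpath of $L$, and $L^\circ$ for $L-\{t,s\}$.

- A *bay* on $L$ is the disk bounded by $L[p,q]$ and an edge $pq$ not in $L$, its *chord*.
- A *pocket* on $L$ is the disk bounded by $L[p,q]$ and a path $prq$, where $p\ne q$ and $r\notin L$. It has *base* $L[p,q]$ and *apex* $r$.

**Definition 2.** A *chain* from $p$ to $q$ is a vertex set $X$, regarded as an induced subgraph, in which every vertex lies on a path from $p$ to $q$. A single vertex is also a chain.

The blocks of a chain form a sequence from $p$ to $q$. An *ear* of $X$ is a path with two distinct ends in $X$ and a nonempty interior outside $X$. Adding an ear to a chain gives a chain with the same ends.

**Lemma 1.** *Suppose that some chains cover the outer vertices of a triangulated disk. Let $K$ be a component of the uncovered vertices whose neighbors all lie in two of the chains. Then $K$ can be distributed between these two so that they remain chains with the same ends.*

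**Proof:** By Property 1, each component of the undistributed part of $K$ has two neighbors in the same chain. So it contains an ear of that chain. Add the ear and repeat. $\Box$

**Definition 3.** Let $P,Q$ be paths on the outer cycle of a triangulated disk $D$ that cover its outer vertices. Assume that they are disjoint, or that each has an edge and they share exactly one vertex, an end of both. A *split* is a pair of chains $X\supseteq P$ and $Y\supseteq Q$, with the ends of $P$ and $Q$ respectively, such that $X\cup Y=V(D)$ and $X\cap Y=P\cap Q$.

**Lemma 2.** *There is a sequence of splits $(X_0,Y_0),\dots,(X_m,Y_m)$ with $X_0\subset\dots\subset X_m$, called a sweep, such that:*

1. *No vertex of $X_0-P$ has two neighbors in $Y_0$. Each block of $X_0$ is an edge, or is bounded by a subpath of $P$ and an edge, or lies in a disk bounded by $P[p,q]$ and a path $prq$ with $p,q\notin Y_0$ and $r\notin X_0$. The symmetric statements hold for $Y_m$.*
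2. *$X_i-X_{i-1}$ consists of a vertex $v_i$ and the inner vertices of at most two triangles. The vertex $v_i$ has at least two neighbors in each of $X_{i-1}$ and $Y_i$. The corners of each triangle are $v_i$, a vertex of $X_{i-1}-Y_i$, and a vertex of $Y_i-X_{i-1}$.*

**Proof:** By Lemma 1, two chains that satisfy all conditions of a split except covering can be extended to a split. Take a nested sequence of splits into which no further split can be inserted.

Statement 1: A component $K$ of $X_0-P$ has at most one neighbor in $Y_0$. Otherwise we could add an ear through $K$ to $Y_0$, and extend this chain and $P$ to an earlier split.

Now consider a block bounded by $P[p,q]$ and a path $S$ with at least two edges. The interior of $S$ lies in one such component $K$. For each edge of $S$, the incident face outside the block has its third vertex outside $X_0$. All these third vertices are neighbors of $K$ in $Y_0$. So they are the same vertex $r$, which is adjacent to $p$ and $q$. Since $p,q$ are also neighbors of $K$, they are not in $Y_0$.

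Statement 2: Let $X=X_{i-1}$, $Y=Y_i$ and $M=X_i-X$. The set $M$ contains an ear of $X$. Choose such an ear and a path in $X$ between its ends so that the resulting cycle encloses as few faces as possible. Take an enclosed face on an edge of this path, and let $v$ be its third vertex.

The set $Y-X$ is connected, contains an outer vertex and avoids the cycle, so $v\in X_i$. If $v\in X$, we could reroute or shortcut the path through $v$ and enclose fewer faces. Hence $v\in M$, and $v$ has two neighbors in $X$. Symmetrically, some $w\in M$ has two neighbors in $Y$.

Every ear of $X$ in $M$ shares a vertex of $M$ with every ear of $Y$ in $M$. Otherwise we could add both ears and insert a new split. Thus $v=w$, and each component of $M-v$ has at most one neighbor in $X$ and at most one in $Y$. By Property 1, it is the interior of a triangle of the stated form. Three such components, together with $v$, $X-Y$ and $Y-X$, would form a $K_{3,3}$ minor. $\Box$

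**Lemma 3.** *Let $D$ be a triangle with corners $p,\omega,q$, and let $(X,Y)$ be a split for $P=p\omega$ and $Q=q\omega$. There is a face $x\omega z$ such that $X-\omega$ is a chain from $p$ to $x$, and $Y-\omega$ is a chain from $q$ to $z$.*

**Proof:** The neighbors of $\omega$ form a path from $p$ to $q$. The sets $X-\omega$ and $Y-\omega$ are connected and disjoint. By planarity, they cut this path into an initial part and a final part, at some edge $xz$. Every vertex of $X-\omega$ lies on a path from $p$ to $\omega$ in $X$. So it lies on the initial part or on an ear of that part. The same holds for $Y-\omega$. $\Box$

In this situation, Lemma 2 gives $X_0=P$ and $Y_m=Q$.

## 3 A Decomposition of Logarithmic Depth

### 3.1 Templates

A template is a small plane graph whose edges are marked *long* or *short*. It is built from three parts (Fig. 1).

- The *spine* is the path $t,a,o,b,s$. Its edges are long. We allow $a=t$ and $b=s$.
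- The *cap* is a path $a,h,b$ above the spine, with one long edge and one short edge.
- The *keel* lies below the spine. It consists of the long edge $oy$, called the *stem*, and the path $t,f,y,u,s$, called the *floor*. The edges $fy,yu$ are long, and $tf,us$ are short.

```
            h
          /   \
  t --- a       b --- s
   \      \   /      /
    \       o       /
     \      |      /
      f --- y --- u
```

*Figure 1: A template with a cap and a keel (schematic).*

**Definition 4.** A *template* is a spine with a cap, a keel, or both, subject to the following rules.

1. Unless both the cap and the keel are present, $a=t$ and $b=s$.
2. If $a=t$ and $b=s$, the long edge of the cap is $th$. Otherwise it joins $h$ to one of $a,b$ that is not a tip.
3. If $a=t$ and $b=s$, the keel may be *reversed*, meaning that $tf$ is long and $fy$ is short.

The 3-cycle $t,h,s$ with only $th$ long is also a template. Finally, any of $h,f,u$ may be *missing*, provided that the graph stays simple. Its two edges are then replaced by one short edge.

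**Definition 5.** A *decomposition* of a lens $H$ starts from a subdivision of a template (or of its mirror image) in $H$, with the same tips and outer cycle as $H$. It assigns to each template edge $e$ a chain $X_e$ between the ends of $e$ that contains the path of $e$. These chains cover $V(H)$, and two of them share no vertex except a common end. If $e$ is short, $X_e$ is a single edge. The blocks of the chains are the *children* of $H$.

Every vertex outside $X_e$ can be joined to the outer cycle while avoiding $X_e$. Indeed, $o$ is the only possible inner vertex of a template, and it then has three outer neighbors. Also, each end of $X_e$ is an outer vertex or has a neighbor outside $X_e$. So every child is an edge or the full disk of a cycle. It is a lens, whose tips are ends or cut vertices of its chain. A vertex with a neighbor outside a child is an outer vertex of that child.

A *step* passes from a lens to one child of a decomposition. We will not control which tip of the child is named $t$. All constructions below work for both namings. We start with two of them.

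**(S)** Every split $(X,Y)$ of $H$ for $P=L-s$ and $Q=R-t$ gives a decomposition without a keel. Here $X_{th}=X$, $X_{os}=Y$, and $X_{to}$ is the first edge of $R$. If $R$ is one edge, we use the 3-cycle template. The two sides may be exchanged.

**(B)** Suppose that $ts$ is the chord of a bay $D$ on $L$, and let $o\in L^\circ$. Every split of $D$ for $L[t,o]$ and $L[o,s]$ gives a decomposition with spine $L$ and cap $R$. Lemma 1 puts the remaining vertices into the chain of the cap.

In the situation of (B), we can also let $o$ move. Add to $D$ a temporary vertex $\omega$ adjacent to all of $L$, and take a sweep for $t\omega$ and $s\omega$. We call this the *bay sweep*. By Lemma 3, each of its splits partitions $D$ into a chain from $t$ to $x$ and a chain from $s$ to $z$, where $xz$ is an edge of $L$. If $x\ne t$, we can add $x$ to the second chain and apply (B) with $o=x$. This leaves the first chain unchanged. Symmetrically, if $z\ne s$, we can leave the second chain unchanged.

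### 3.2 Pockets and Bays

Let $\Pi$ be a pocket on $L$, with apex $c$, that lies in no bay on $L$. We call $\Pi$ *framed* if its base is all of $L$, or if it lies in a pocket on $L$ whose apex is on $R$.

The vertex $c$ can be joined to some $y\in R^\circ$ by a path that avoids $L$. Otherwise, by Property 1, a cycle with all its vertices on $L$ would enclose $c$. One edge of this cycle would be the chord of a bay containing $\Pi$. We call a shortest such path an *exit* of $\Pi$. It meets $\Pi$ only in $c$. If $\Pi$ lies in a pocket whose apex is on $R$, then $y$ is that apex.

**Lemma 4.** *Let $\Pi$ be a pocket on $L$, with apex $c$, that lies in no bay on $L$.*

1. *In at most one step we reach a lens in which $\Pi$ is a framed pocket, on a side that is a subpath of $L$.*
2. *Suppose that $\Pi$ is framed, and let $o$ be either end of its base. Let $P$ be the base, with $o$ deleted if $o$ is a tip, and let $Q=co$. For every split $(X,Y)$ of $\Pi$, there is a decomposition with two chains that meet $\Pi$ exactly in $X$ and in $Y$. The blocks of $X$ are children.*

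**Proof:** Statement 1: Assume that $\Pi$ is not framed. Among the pockets on $L$ that contain $\Pi$ and whose base is not all of $L$, take a maximal one, $\Pi'$. Its apex $y$ is an inner vertex. Since (S) allows either tip to be removed from $L$, we may assume that the base of $\Pi'$ avoids $s$. Take a sweep of $H$ for $L-s$ and $R-t$.

If $y\in X_0$, then $\Pi'$ lies in a block of $X_0$. By Lemma 2, it then lies in a bay on $L$ or in a larger pocket whose base avoids $s$. Both are impossible. As $y$ has two neighbors in $L-s$, Lemma 2 also shows that $y\notin Y_m$, and that $y=v_i$ for some $i$. Apply (S) to $(X_i,Y_i)$. One child contains $\Pi'$. The vertex $y$ has a neighbor in $Y_i$, so it lies on the other side of this child.

Statement 2: If $o$ is a tip, let $o'$ be the other tip. Take the chain $(L-o)\cup X$, and the chain formed by $R-o'$, the exit and $Y$. Extend them by Lemma 1 and apply (S).

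If $o$ is not a tip, then $\Pi$ lies in a pocket with base $L[p,q]$ and apex $y\in R^\circ$. Use a template without a cap. Its spine is $L$, its floor is $R$, and its stem is $oc$ followed by the exit. Add $X$ to its half of the spine, and add $Y$ to the stem.

An uncovered component inside the larger pocket has all its neighbors on the stem and one half of the spine. Every other uncovered component is cut off by $py$ or $qy$. It has all its neighbors in one chain of the spine and one chain of the floor. So Lemma 1 completes the decomposition.

In both cases, the end of the base other than $o$ separates $X$ from the rest of its chain. Hence the blocks of $X$ are children. $\Box$

**Lemma 5.** *Given a bay with chord $pq$, in at most four steps we reach a lens that contains the bay and has tips $p,q$.*

**Proof:** Let the bay be on $L$. We first reach a lens in which it lies in a bay with chord $ts$.

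Take a maximal bay $D$ on $L$ that contains it. If the chord of $D$ is not $ts$, consider the face on the other side of this chord. By maximality, its third vertex $c$ is not on $L$. This face and $D$ form a pocket that lies in no bay on $L$. Frame it by Lemma 4. If some end $o$ of its base is still not a tip, apply Lemma 4 to the split $(V(D),\{c,o\})$. This makes $D$ a child whose tips are the ends of its chord.

Now suppose that $q$ is not a tip. Sweep the bay with chord $ts$ for the two parts of $L$ that meet at $q$, where $P$ is the part containing $p$. The block of $X_0$ containing the chord $pq$ has its tip $q$ in $Y_0$. By Lemma 2, this block is a bay. By (B), it is a child, and its tips are adjacent. If $p$ is not its other tip, repeat the argument at $p$. $\Box$

### 3.3 Heavy Triangles

A sweep moves the interior of a triangle all at once. We will instead distribute a large triangle among the three chains at $o$. For this, two of its corners must first become outer vertices.

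**Lemma 6.** *Let $\Delta$ be an inclusion-maximal triangle of a lens, with at most one outer corner. In $O(1)$ steps we reach a lens that contains $\Delta$ and in which $\Delta$ has more outer corners.*

**Proof:** Under steps that keep $\Delta$, it stays maximal and its outer corners stay outer. We stop as soon as a new corner becomes outer. By maximality, no corner is an inner vertex of a triangle. So in the sweeps below, every corner that moves is one of the vertices $v_i$.

We use one of two splits. The first is the split just after the last corner moves, provided that all corners then lie in $X$. The second is the split just before the first corner moves, provided that all corners then lie in $Y$. In either case, the moving corner has a neighbor outside its chain. It therefore becomes an outer vertex of the child containing $\Delta$.

*Case 1: $\Delta$ lies in a bay.* Apply Lemma 5 and take the bay sweep, in which all vertices of the bay except $t,s$ move. If $s$ is not a corner and the last corner to move is inner, use the first split. Otherwise $t$ is not a corner and the first corner to move is inner, and we use the second split. When applying (B), leave the chain containing $\Delta$ unchanged.

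*Case 2: $\Delta$ lies in a pocket, but in no bay.* Frame a minimal such pocket $\Pi$, with apex $c$. Suppose that $c$ and a vertex $w$ of the base are both corners of $\Delta$. By minimality, $w$ is an end of the base, and we set $o=w$. Otherwise choose either end as $o$. Sweep $\Pi$ for the paths $P,Q$ of Lemma 4. The corners on the boundary of $\Pi$ all lie in $P$ or all lie in $Q$, and some corner is inside $\Pi$.

A corner inside $\Pi$ is not in $X_0$, since Lemma 2 would place $\Delta$ in a bay or a smaller pocket. It is not in $Y_m$ either, since $Q$ is one edge and Lemma 2 would place the corner inside a triangle. So all such corners move. Use the first split if the boundary corners lie in $P$, and the second split otherwise. Then apply Lemma 4.

*Case 3: $\Delta$ lies in no bay and no pocket.* Sweep the whole lens for $L-s$ and $R-t$. By Lemma 2, all inner corners move. Choose a split as in Case 2 and apply (S). $\Box$

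For the rest of this section, fix a large $n$ and consider lenses with at most $n$ vertices. A triangle is *heavy* if it has at least $n/8$ inner vertices. A lens is *small* if it has at most $7n/8+C$ vertices, for a suitable absolute constant $C$.

**Lemma 7.** *A heavy triangle $\Delta$ can be covered by three chains from its corners to an inner vertex $o$, disjoint except for $o$, with the following property. If a decomposition contains them in three different chains, then all its children are small.*

**Proof:** Let $\Delta'\subseteq\Delta$ be a minimal heavy triangle, with corners $p,\omega,q$ and $k$ inner vertices. Sweep it for $p\omega$ and $q\omega$. At most $n/4+1$ vertices move at a time. If $k\ge n/2$, choose the first split with $|X_i|\ge n/8$. Then also $|Y_i|\ge n/8-O(1)$. If $k<n/2$, choose any split.

Let $x\omega z$ be the face given by Lemma 3. One of $x,z$ is an inner vertex of $\Delta'$; call it $o$. Add $o$ to each of $X_i-\omega$, $Y_i-\omega$ and $\{\omega\}$. This gives three chains from the corners of $\Delta'$ to $o$.

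Since $\Delta$ is 3-connected, three disjoint paths join its corners to those of $\Delta'$. Prolong the chains along these paths. Every uncovered component lies between two of the paths, so Lemma 1 applies.

If $k\ge n/2$, every child misses all but $O(1)$ vertices of $X_i$ or of $Y_i$. Suppose that $k<n/2$. Each of the three chains contains only one corner of $\Delta'$. So a child either lies in $\Delta'$ or avoids its interior. In all cases the child is small. $\Box$

**Lemma 8.** *Suppose that a heavy triangle $\Delta$ has at least two outer corners. In $O(1)$ steps we reach a lens that contains $\Delta$ and has a decomposition with only small children.*

**Proof:** We extend the chains of Lemma 7 to $X_{ao}$, $X_{ob}$ and $X_{oy}$, in a template with a cap and a keel. The upper boundary of the template is $L$ and its floor is $R$. Each of $h,f,u$ is determined by its short edge. It suffices to choose $a,b,y$ and to check the hypothesis of Lemma 1.

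*Case 1: $\Delta$ lies in a bay whose chord joins two corners of $\Delta$.* By Lemma 5, we may assume that the corners are $t,s,z$. Name the sides so that the bay is on $R$. Set $a=t$ and $b=s$, and reverse the keel.

If $z\in R$, let $y=z$ and $W=\{z\}$. Otherwise, by Property 1, there is a path $W$ from $z$ through inner vertices to some $y\in R^\circ$. Choose $y$ as close to $s$ along $R$ as possible. Append $W$ to the chain of $z$.

A component between $ts$ and $L$ has its neighbors in $X_{th}\cup\{s\}$. A component in the region bounded by $tz$, $W$ and $R[t,y]$ has its neighbors in $X_{tf}\cup X_{oy}$. In the remaining region, the choice of $y$ prevents a component from having neighbors in both $W-y$ and $R[y,s]-\{y,s\}$. So its neighbors lie in $X_{oy}\cup\{s\}$ or in $X_{yu}\cup\{s\}$. (Here and below, the chain of an absent long edge is read as a single vertex.)

*Case 2: $\Delta$ has a corner on $L^\circ$ and a corner on $R^\circ$.* The edge joining them cuts the lens in two. Assume that $\Delta$ lies in the part containing $s$; the other case is the mirror image.

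Let $z$ be the third corner. If $z$ is outer, let $W=\{z\}$. Otherwise, Property 1 gives a path $W$ from $z$ through inner vertices to an outer vertex that is not a corner. Name the sides so that $W$ ends on $L$. If $z$ is inner, choose $W$ so that its end on $L$ is as close to $s$ as possible.

Let $b$ be the end of $W$, and let $a\in L^\circ$ and $y\in R^\circ$ be the two given corners. Append $W$ to the chain of $z$, and make $ah$ long.

A component cut off by $ay$ has its neighbors in $X_{ta}\cup X_{fy}$. A component in the region bounded by $az$, $W$ and $L[a,b]$ has its neighbors in $X_{ah}\cup X_{ob}$. In the remaining region, no component has neighbors in both $W-b$ and $L[b,s]-b$. So its neighbors lie in $X_{ob}\cup X_{yu}$ or in $X_{bs}\cup X_{yu}$.

*Case 3: Neither of the above holds.* Then two corners $a,b$ lie on one side $L$, and the third corner $z$ does not. The pocket $\Pi$ with base $L[a,b]$ and apex $z$ contains $\Delta$.

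Suppose that $\Pi$ lies in a bay on $L$. Apply Lemma 5 to a minimal such bay. Its chord is not $ab$, so one of the new tips is neither $a$ nor $b$. Delete this tip from $L$ and add the ear $azb$. Extend the resulting chain by Lemma 1 and apply (S). In the child containing $\Pi$, no bay on the side of its base contains $\Pi$.

So we can frame $\Pi$ by Lemma 4. If $a,b$ are now the tips, Case 1 applies. Otherwise $\Pi$ lies in a pocket with base $L[p,q]$ and apex $y\in R^\circ$, where $t,p,a,b,q,s$ appear in this order. Append the exit of $\Pi$ to the chain of $z$, and attach the long edge of the cap to a non-tip.

A component between $ab$ and $L[a,b]$ has its neighbors in the long chain of the cap and one further vertex. Any other component in the larger pocket has its neighbors in $X_{oy}$ and one of $X_{ta},X_{bs}$. The components cut off by $py$ and $qy$ have their neighbors in $X_{ta}\cup X_{fy}$ and in $X_{bs}\cup X_{yu}$, respectively. $\Box$

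### 3.4 The Depth of the Decomposition

**Lemma 9.** *Suppose that a lens $H$ with $n$ vertices has no heavy triangle. In $O(1)$ steps we reach a lens with at least $3n/4$ vertices that has a decomposition with only small children.*

**Proof:** Call a bay or pocket *large* if it has at least $3n/4$ vertices. We choose a disk $D$ and a sweep as follows.

- If there is a large bay $D$, apply Lemma 5 and take the bay sweep.
- Otherwise, if there is a large pocket, frame a minimal one $D$ and sweep it as in Lemma 4.
- Otherwise, sweep $D=H$ for $L-s$ and $R-t$.

Every split gives a decomposition. At most $n/4$ vertices lie outside $D$, and at most $n/4+1$ vertices move at a time.

Take the first $i$ with $|Y_i|\le n/2$. The chain obtained from $Y_i$ has at most $3n/4+O(1)$ vertices. If $i>0$, then $|Y_i|\ge n/4-1$, so the same bound holds for all other chains.

The case $i=0$ does not occur in the bay sweep. In the other two sweeps, the blocks of $X_0$ are children. By Lemma 2, each is an edge or lies in a bay or pocket that is not large. Every child not yet considered has only $O(1)$ vertices in $D$.

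Finally, suppose that no such $i$ exists. Then we are in the third sweep, since otherwise $|Y_m|\le n/8+2$. Now $|X_m|<n/2$, and the blocks of $Y_m$ are small by Lemma 2. $\Box$

**Theorem 2.** *Every lens with $n$ vertices can be decomposed recursively into single edges in $O(\log n)$ levels, however the two tips of each child are named.*

**Proof:** Let $n$ be large. If there is a heavy triangle, take a maximal one, apply Lemma 6 at most twice, and then apply Lemma 8. Otherwise apply Lemma 9.

In each intermediate step, the child that we follow has at least $n/8$ vertices. It shares at most one vertex with each of its siblings, so they are small. Hence after $O(1)$ levels all lenses have at most $7n/8+C$ vertices. For bounded $n$, any decomposition of type (S) reduces the number of vertices. $\Box$

## 4 Strongly Monotone Drawings on an $n^{O(\log n)}\times n^{O(\log n)}$ Grid

Let $n$ be the number of vertices of the input graph, and let $\kappa>0$ be a sufficiently small absolute constant. In this section a chain is a sequence of lenses, and its two *sides* are the concatenations of theirs.

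**Definition 6.** A *task* consists of a chain, grid points $p,q$ for its ends, a *tolerance* $\gamma\le\kappa$, and a *length* $\ell\le\kappa|pq|$. We call $p$ the *near end*. The *station* is the point of the segment $pq$ at distance $\ell$ from $p$. A *solution* is a planar strongly monotone grid drawing of the chain, with its given embedding and ends, such that:

1. every edge of a side, directed from $p$ to $q$, makes an angle of at most $\gamma$ with $q-p$;
2. every vertex other than $p,q$ lies within distance $\gamma\ell$ of the station.

For a lens, the near end is named $t$. We will make sure that every task has $\ell\ge(n/\gamma)^{10}$. Rounding a point to the grid is then negligible compared with all lengths and angles below.

### 4.1 Drawing a Chain

**Lemma 10.** *Suppose that both sides of a planar drawing of a chain are monotone in direction $d$ from $p$ to $q$. Then every vertex lies on a path from $p$ to $q$ that is monotone in direction $d$.*

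**Proof:** A vertex on neither side lies in the interior of the convex hull of its neighbors. So every vertex other than $q$ has an edge that advances in direction $d$. Following such edges leads to $q$. In the same way, edges that advance in direction $-d$ lead to $p$. $\Box$

Under condition 1, every vertex $v$ other than the ends has both $v-p$ and $q-v$ within angle $\gamma$ of $q-p$. So Lemma 10 gives strongly monotone paths for all pairs that include an end.

**Lemma 11.** *A task for a chain with at least two blocks reduces to tasks for its blocks, with tolerance $\gamma/2$ and length $\kappa\gamma\ell/(4n)$.*

**Proof:** Place the $i$-th cut vertex on $pq$ at distance $\ell+i\gamma\ell/(2n)$ from $p$, and round it. In each block, choose a cut vertex as the near end, and solve its task. Conditions 1 and 2 follow.

The blocks lie in consecutive slabs orthogonal to $pq$, so the drawing is planar. For two vertices in different blocks, the direction from the earlier to the later is within angle $\gamma$ of $q-p$. Lemma 10, applied to the blocks, gives a strongly monotone path between them. $\Box$

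### 4.2 Drawing a Template

Consider a task for a lens with a given decomposition. Put $g=\gamma/100$ and use $\ell$ as the unit of length. Choose orthogonal coordinates in which $t=(-1,g)$ and $s-t$ has direction $(1,g)$. Then $|ts|\ge1/\kappa$.

Let $\lambda=1$ if $a=t$ and $b=s$, or if the template is the 3-cycle. Otherwise let $\lambda=g^3$. Place the vertices that are present and are not tips at

$$o=(0,0),\qquad a=\lambda(-1,2g),\qquad b=\lambda(1,2g),\qquad h=\lambda(-32g^2,8g),$$

$$y=(0,-g),\qquad u=y+\tfrac12 g^2(1,-8g),\qquad f=y+\delta g^2(-1,-8g).$$

Here $\delta=5/2$ for a reversed keel and $\delta=1/2$ otherwise. This position of $h$ is for a cap whose long edge is $ah$. If the long edge is $hb$, reflect $h$ in the vertical axis. That case is symmetric, and we do not treat it separately.

Each long edge $e$ receives a near end and a length $\ell_e$, and hence a station $\sigma_e$.

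| long edge $e$ | near end | $\ell_e$ |
|---|---|---|
| $ao$, $ob$, $oy$ | $o$ | $\lambda g^2$ |
| $ta$ (if $a\ne t$), $bs$ (if $b\ne s$) | $a$, $b$ | $\lambda$ |
| the long edge at $h$, $f$ or $u$ | that vertex | $g^6$ |

In each case, $\ell_e$ is less than $\kappa$ times the length of $e$. The template vertices and the stations are called *sites*. Every other site is at distance at least $\ell_e$ from $\sigma_e$.

The stem is vertical, and the other edges have the following slopes. Throughout this subsection, slopes and small angles are given up to errors of $O(\kappa g)$.

| $ta$ | $ao$ | $ob$ | $bs$ | $ah$ | $hb$ | $tf$ | $fy$ | $yu$ | $us$ |
|---|---|---|---|---|---|---|---|---|---|
| $-g$ | $-2g$ or $-g$ | $2g$ or $g$ | $g$ | $6g$ or $7g$ | $-6g$ or $g$ | $-2g$ | $8g$ | $-8g$ | $g$ |

Where two values are shown, the second applies when the end $a$ or $b$ of that edge is a tip.

**Lemma 12.** *The drawing of the template has the following properties.*

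1. *Every inner face is convex, and its angles are at most $\pi-g/3$.*
2. *Seen from a station $\sigma_e$, every site that lies on an inner face incident to $e$, but not on $e$, makes an angle of at least $g/3$ with the line of $e$.*
3. *Any two sites $p,q$ other than $t,s$ are joined by a route along the edges whose segments all make angles of at most $\pi/2-g/3$ with $q-p$.*

**Proof:** Statement 1: From left to right, the slopes decrease along the upper boundary of each face and increase along its lower boundary. Each change is at least $g$. This remains true when $h$, $f$ or $u$ is missing.

Statement 2: By convexity, it suffices to check the first site beyond each end of $e$. Unless this site is seen at an angle close to $\pi/4$ or $\pi/2$, one of the following holds.

- The stations $\sigma_{ao}$ and $\sigma_{ob}$ see each other at angle at least $g$. If $h$ is missing, the same bound holds for the opposite end of the edge $ab$.
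- The stations $\sigma_{ta}$ and $\sigma_{ao}$ see each other at angle $g/2$. So do $\sigma_{ob}$ and $\sigma_{bs}$.
- The station $\sigma_{oy}$ sees a site of the floor other than $y$ at angle at least $g/2$.
- A station next to $h$, $f$ or $u$ sees the other end of the short edge there at angle at least $5g$.

Statement 3: The spine, the floor and the path $t,a,h,b,s$ each run from left to right with slopes $O(g)$. This handles two sites on one of these paths. Two sites on the stem are joined along it.

From $\sigma_{oy}$ to a site of the spine other than $o$, go through $o$. The direction between the two sites rises with a slope between $g$ and about $1$ in absolute value, so this route is valid.

For each remaining pair, write the direction from the upper site to the lower site as $(\tau,-1)$. In all cases $\tau=O(g)$, so the route may descend the stem. It may follow an edge of slope $\mu$ to the right if $\tau-\mu\ge g/2$, and to the left if $\mu-\tau\ge g/2$.

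A *cap site* is $h$ or $\sigma_{ah}$. The second to fourth rows below exclude the sites $f,\sigma_{tf}$ of a reversed keel, which are covered by the last three rows.

| from | to | $\tau/g$ | route through |
|---|---|---|---|
| cap site | $\sigma_{ao},o,\sigma_{ob},\sigma_{oy}$ | $[3.8,\,4.2]$ | $a$ |
| $\sigma_{ta},a,\sigma_{ao},o,\sigma_{oy}$ | floor site | $[-0.5,\,1.5]$ | the stem |
| $\sigma_{ob},b,\sigma_{bs}$ | floor site | $[-1.5,\,0.5]$ | the stem |
| cap site | floor site | $[-0.5,\,4]$ | $a$, $o$, the stem |
| $o,\sigma_{ob},\sigma_{oy}$ | $f,\sigma_{tf}$ | $[-3.5,\,-2.5]$ | the stem |
| $\sigma_{ao}$ | $f,\sigma_{tf}$ | $-1.5$ | $t$ |
| cap site | $f,\sigma_{tf}$ | $[3,\,4]$ | $t$ |

Comparison with the table of slopes shows that every listed route is valid. $\Box$

**Lemma 13.** *A task for a lens with a given decomposition reduces to tasks for its chains, with tolerance $\gamma/10^4$ and lengths at least $(\gamma/100)^6\ell$.*

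**Proof:** Round the template vertices to the grid. For each long edge $e$, solve the task for $X_e$ with length $\ell_e$ and tolerance $\gamma'=g/100$.

A template vertex is its own site, and every other vertex of $X_e$ is assigned the site $\sigma_e$. The direction between two vertices with different sites is within $3\gamma'$ of the direction between these sites. Every edge on a side of $X_e$ is within angle $2\gamma'$ of $e$.

*Conditions 1 and 2.* The outer edges of the template have slopes between about $-8g$ and $8g$. All sites other than $t,s$ lie within distance $10g$ of the station of the lens, which is close to $(0,2g)$. Since $\gamma=100g$, both conditions hold.

*Planarity.* Both sides of the lens run from left to right. All their vertices other than $t,s$ lie in a vertical strip of width $O(g^2)$. In this strip, the upper side is at least $g/2$ above the lower side. So the outer cycle is a simple polygon.

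By Property 2, it remains to check the orientation of an inner face that belongs to no chain. Such a face corresponds to a face $\Phi$ of the template. Its three vertices appear in the correct cyclic order on the sides of the chains around $\Phi$, and they do not all lie in one chain.

Suppose that two of them have the same site $\sigma_e$. They are then consecutive on a side of $X_e$. By Statement 2 of Lemma 12, the third vertex lies strictly on the correct side of their edge.

Otherwise the three sites are distinct and do not lie on one edge. They form a correctly oriented triangle. By Statements 1 and 2 of Lemma 12, its largest angle is between $\pi/3$ and $\pi-g/3$. Passing from the sites to the vertices changes this angle by at most $6\gamma'<g/3$. So the orientation is preserved.

*Strong monotonicity.* Pairs that include a tip are handled by Lemma 10. Pairs in one chain are handled by its solution. For any other pair $v,w$, take the route of Lemma 12 between their sites.

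Since $5\gamma'<g/3$, both sides of every chain on the route are monotone in direction $w-v$, when directed as the route is. A chain traversed completely can be crossed along one of its sides. Lemma 10 gives the parts of the path in the first and last chains. $\Box$

### 4.3 Algorithm

> **Algorithm 1: Lens Draw**
>
> **Input:** A task for a lens $H$.
>
> 1. If $H$ is an edge, draw it and stop.
> 2. Take the decomposition of $H$ given by Theorem 2.
> 3. Place its template vertices as in Section 4.2.
> 4. Place the cut vertices of its chains as in Lemma 11.
> 5. Solve the tasks for the children recursively.

**Proof of Theorem 1:** Choose two outer vertices as tips, and place them at $(0,0)$ and $(N,0)$. Run Algorithm 1 with $\gamma=\kappa$ and $\ell=\kappa N$.

By Theorem 2, the recursion has $O(\log n)$ levels. By Lemmas 11 and 13, each level divides the tolerance by at most $2\cdot10^4$. So all tolerances are at least $n^{-O(1)}$. By the same lemmas, each level then divides the length by at most $n^{O(1)}$.

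Hence some integer $N=n^{O(\log n)}$ guarantees that every task has $\ell\ge(n/\gamma)^{10}$. The algorithm returns a planar strongly monotone grid drawing with the given embedding. By condition 2, its width and height are at most $N$. $\Box$

## 5 Conclusion

We have shown that triangulations have planar strongly monotone drawings with $O(\log^2 n)$ bits per coordinate, although some trees require exponential area.

We do not know whether a polynomial grid suffices. The extra logarithm in the exponent arises because the tolerance shrinks at every level, and each level loses a power of the current tolerance in scale. A construction that keeps the tolerance bounded below would address this loss.

The case of general 3-connected planar graphs also remains open. Our proof uses triangular faces both in the decomposition and in Lemma 10.
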